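\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,times}

\title{The Wadge hierarchy of visibly pushdown\\ $\omega$-languages and $\omega$-powers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\om}{\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\bS}[1]{{\bf\Sigma}^0_{#1}}
\newcommand{\bP}[1]{{\bf\Pi}^0_{#1}}
\newcommand{\bD}[1]{{\bf\Delta}^0_{#1}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Pref}{\mathrm{Pref}}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}\ }
\newcommand{\proo}{\noindent{\bf Proof.}\ }
\newcommand{\ep}{\hfill$\square$\medskip}
\newcommand{\ec}{\hfill$\diamond$\medskip}

\newtheorem{thm}{Theorem}
\newtheorem{defi}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\begin{document}
\maketitle

\noindent{\bf Abstract.} We determine the Wadge degrees of the $\om$-languages accepted by non-deterministic B\"uchi visibly pushdown automata. They form a hierarchy of length $\om^{\om^\om}$, the degree of a language can be computed from an automaton, and every degree contains the $\om$-power of a visibly pushdown language. We also prove that every degree of the Wagner hierarchy contains the $\om$-power of a regular language.

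\section{Introduction}

The subject of this paper is the exact topological complexity of $\om$-powers, and the possibility of computing it. The {\bf $\om$-power} of a language $L$ of finite words over a finite alphabet $\Sigma$ is
$$L^\infty:=\{w_0w_1\ldots\in\Sigma^\om\mid\forall i\in\om\ \ w_i\in L\}.$$
We compare $\om$-languages by {\bf Wadge reducibility}: $A\leq B$ if $A$ is the preimage of $B$ by a continuous map. The non self-dual Wadge degrees of Borel sets are well ordered, once each degree is identified with its dual. The {\bf length} of the Wadge hierarchy of a class of Borel sets is the order type of the non self-dual degrees that it meets.

Niwinski, Simonnet and Staiger asked how complex an $\om$-power can be (see \cite{FL20} for the history). Finkel found context-free languages whose $\om$-powers are $\bP n$-complete \cite{Fin01} or not Borel \cite{Fin03}. Finkel and Lecomte obtained complete $\om$-powers for all the classes $\bS\xi$ and $\bP\xi$ \cite{FL09}. They showed in \cite{FL20} that one-counter languages suffice when $\xi$ is finite, and they pointed to the general problem of describing the complexity of the $\om$-powers of the languages accepted by a given kind of automata.

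The published answers are partial, even for finite automata. Regular $\om$-powers are known in the non self-dual finite Wadge degrees and in some self-dual ones \cite{FL24}, and at some levels of the difference hierarchy over $\bP2$ (see the introduction of \cite{DFL26}). For the $\om$-powers of context-free languages, Duparc, Finkel and Lecomte recently gave the lower bound $\om^2+2$ on the length of the hierarchy \cite{DFL26}.

The model for a complete answer is Wagner's theorem: the hierarchy of the regular $\om$-languages has length $\om^\om$, and the degree of a language is computable \cite{Wag79}. Duparc proved that the length is $\om^{\om^2}$ for deterministic pushdown automata \cite{Dup03}. All these languages are $\bD3$. Non-deterministic pushdown automata go much higher, but then even the Borel class cannot be computed (see \cite{Fin08}).

We consider the visibly pushdown automata of Alur and Madhusudan \cite{AM04}, in which the input letter dictates whether the automaton pushes or pops. On infinite words they capture monadic second-order logic with a matching relation, and they go beyond $\bD3$ \cite{LMS04}. For example, the language $P_3$ of \cite{Fin01,FL20}, whose $\om$-power is $\bP3$-complete, is visibly pushdown. Selivanov proposed to extend Wagner's theory to this class, and in particular to the non-deterministic automata \cite{Sel21}. Earlier work deals with well-nested inputs \cite{OS21}, with deterministic automata \cite{Sel23}, and with index problems \cite{Lod14}. We prove the following.

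\begin{thm}\label{main}
(a) There is an algorithm which, given two non-deterministic B\"uchi visibly pushdown automata, decides whether the $\om$-language of the first is Wadge reducible to that of the second. In particular, $L^\infty\leq L'^\infty$ is decidable for visibly pushdown languages $L,L'$.\smallskip

(b) The Wadge hierarchy of the visibly pushdown $\om$-languages has length $\om^{\om^\om}$.\smallskip

(c) Every visibly pushdown $\om$-language $A$ is Wadge equivalent to $L^\infty$ for some visibly pushdown language $L$. If $A$ is regular, then $L$ can be taken regular.\smallskip

Moreover, an automaton for $L$ can be computed from an automaton for $A$.
\end{thm}

The proof gives the full list of the degrees, by means of a computable complete invariant (Theorem \ref{list}). So the Wadge degrees of $\om$-powers are completely determined both for regular and for visibly pushdown languages. The $\bD3$ sets occupy only the first $\om^{\om^2}$ levels of the hierarchy in (b). The key to the other levels is Proposition \ref{log}: a visibly pushdown $\om$-language is assembled from copies of finitely many pieces, each equivalent to the exponential, in Duparc's sense, of a computable regular $\om$-language.

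Sections 2 and 3 contain the material on automata and on topology. Section 4 inverts the exponentiation. We prove (a) in Section 5, list the degrees in Section 6, and prove (c) and (b) in Section 7.

We have not tried to make the algorithm efficient, and we leave open the computational complexity of the problem in (a).

\section{Automata}

We follow the notation of \cite{FL20}. Thus $\lambda$ is the empty word, $x|n$ is the prefix of $x$ of length $n$, and $u\subseteq x$ means that $u$ is a prefix of $x$. We write $\Pref(M)$ for the set of prefixes of the words of $M$.

A {\bf visibly pushdown automaton} is a real-time non-deterministic pushdown automaton whose input alphabet is split into calls, returns and internal letters. On a call it pushes one letter. On a return it pops one letter, or sees that the stack is empty and leaves it so. It makes no other use of the stack. Finite words are accepted by final states, and infinite words by a B\"uchi condition. For a fixed splitting, visibly pushdown languages are effectively closed under union, intersection and concatenation, their emptiness is decidable, and their $\om$-powers are effectively visibly pushdown $\om$-languages \cite{AM04}.

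It will be convenient to work with runs instead of input words.

\begin{defi}
A {\bf system} $\A=(Q,\Gamma,\Delta,\Omega)$ consists of finite sets of states, stack letters and rules, and of a {\bf priority} map $\Omega:Q\to\om$. Each rule has a source state and a target state, and it is internal, pushes a given letter, or pops a given letter. A {\bf configuration} is a pair $(p,w)\in Q\times\Gamma^{<\om}$, the top of the stack being on the left. A rule with source $p$ applies to $(p,w)$, unless it pops a letter with which $w$ does not start.

A {\bf run} from a configuration $c$ is a finite or infinite word over $\Delta$ whose rules can be applied in turn, starting from $c$. We write $c\to^*c'$ if some run leads from $c$ to $c'$. The set of infinite runs from $c$ is denoted by $[c]$.

Let $(p_n,w_n)$ be the configuration after $n$ rules of a run. The position $n$ is a {\bf step} if $|w_m|\geq|w_n|$ for all later positions $m$ of the run. An infinite run is {\bf accepting} if the largest priority $\Omega(p_n)$ occurring at infinitely many steps is even.
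\end{defi}

An infinite run has infinitely many steps, and deleting a prefix does not affect acceptance. The relation $\to^*$ is decidable, as is the reachability of a given state \cite{BEM97}.

\begin{thm}[L\"oding, Madhusudan, Serre \cite{LMS04}]\label{lms}
From a B\"uchi visibly pushdown automaton accepting $A\subseteq\Sigma^\om$, one can compute a system and a configuration $c$ such that some homeomorphism from $\Sigma^\om$ onto $[c]$ maps $A$ onto the set of accepting runs.
\end{thm}

This is their determinization by stair parity automata, the rules being the transitions of the deterministic automaton. To fit our format, one records in the state whether the stack is empty, and treats returns on the empty stack as internal rules.

\head{Notation.} A nonempty finite run $z$ is {\bf ascending} if it is a run from some $(p,\lambda)$. Suppose that it leads to $(q,u)$. We then say that $z$ {\bf pushes} $u$. It leads from $(p,w)$ to $(q,uw)$ for every $w$. Let $\pi(z)$ be the largest priority at a step of $z$, both ends included, and put
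$$T(u):=\{(s,t)\in Q^2\mid (s,u)\to^*(t,\lambda)\}.$$
The {\bf type} of $z$ is $(p,q,\pi(z),T(u))$. There are finitely many types, and $M_e$ denotes the set of ascending runs of type $e$.

If a run is a concatenation of ascending runs, then its steps are those of its factors. Moreover $T(uv)$ is the composition of $T(u)$ and $T(v)$. So the type of a finite concatenation depends only on the types of the factors, and an infinite one $z_0z_1\ldots$ is accepting exactly when $\limsup_i\pi(z_i)$ is even.

A type $e$ is {\bf idempotent} if $\emptyset\neq M_eM_e\subseteq M_e$. It then has the form $(p_e,p_e,\pi(e),T_e)$. The {\bf blocks} of $\A$ are the closed sets
$$K_e:=\{x\in\Delta^\om\mid\forall n\ \ x|n\in\Pref(M_e)\},\qquad e\mbox{ idempotent}.$$
Note that $M_e^\infty\subseteq K_e\subseteq[p_e,\lambda]$, and that $zK_e\subseteq K_e$ for $z\in M_e$.

\begin{lem}\label{types}
(a) Each $M_e$ is effectively a visibly pushdown language, the calls being the push rules and the returns being the pop rules.\smallskip

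(b) Every infinite run can be written $yz_1z_2\ldots$, where $y\neq\lambda$ and all the $z_i$ have the same idempotent type. Hence $[c]$ is a countable union of sets $yK_e$.\smallskip

(c) Let $e,f$ be idempotent, $y$ be ascending, and $z_1,z_2\in M_e$. If $yz_1z_2\in\Pref(M_f)$, then $yz_1\Pref(M_e)\subseteq\Pref(M_f)$.
\end{lem}

\proo (a) The relations $T(\lambda)$ and $T(\gamma)$, $\gamma\in\Gamma$, are computable. An automaton can check that its input is an ascending run while maintaining the type of the prefix read so far. At a push it saves this type on the stack. At the matching pop it multiplies the saved type by that of the factor just completed. The latter is $(p,q,\max(\Omega(p),\Omega(q)),T(\lambda))$ if this factor goes from $p$ to $q$.

(b) This is B\"uchi's classical argument. Colour each pair of positive steps by the type of the factor between them, and apply Ramsey's theorem.

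(c) Let $yz_1z_2t\in M_f$ and $z\in M_e$. We must extend $yz_1z$ to a word of $M_f$. If $z_2t$ is ascending, then $yz_1zz_2t\in M_f$, because $z_1z$ has the same type as $z_1$.

Otherwise $t=t_1t_2$, where $z_2t_1$ leads from $(p_e,\lambda)$ to some $(q,\lambda)$ and $t_2$ starts with a pop. The words pushed by $z$ and $z_2$ have the same relation $T_e$, so some $zt'_1$ also leads from $(p_e,\lambda)$ to $(q,\lambda)$. Replace the factor $z_2t_1$ with $zt_1'$. The final configuration is unchanged. Because of the next pop, no position in either factor is a step, and the steps outside the factor are unchanged. So $yz_1zt_1't_2\in M_f$.\ep

\section{Topology}

For the basic notions we refer to \cite{Kec95}. We put $N_s:=\{x\in\Sigma^\om\mid s\subseteq x\}$.

A {\bf coloured set} is a closed set $F\subseteq\Sigma^\om$, with $\Sigma$ finite, together with a Borel partition of $F$ into accepted and rejected points. Examples are $[c]$, and $\Sigma^\om$ coloured by a Borel $\om$-language. Closed subsets inherit the colouring. We write $F^+:=F$, and $F^-$ for $F$ with the colours exchanged. We say that $F$ is $\bS n$ if its set of accepted points is.

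We write $F\leq G$ if there is a continuous colour-preserving map from $F$ to $G$, and $F\equiv G$ if $F\leq G\leq F$. If $F$ is partitioned into clopen sets each reducible to $G$, then $F\leq G$.

\begin{thm}[see \cite{Wad83,VW78}]\label{wadge}
Let $F,G$ be coloured sets.\smallskip

(a) Either $F\leq G$ or $G^-\leq F$.\smallskip

(b) If $F\leq F^-$, then every $x\in F$ has a prefix $s$ with $F\not\leq F\cap N_s$.
\end{thm}

These facts are usually stated for Borel subsets of $\om^\om$. To get the present form, pull the colouring back by a retraction of $\om^\om$ onto $F$ (the empty set is a trivial case).

We now introduce a derivative, in the spirit of Hausdorff's residues and of Wagner's derivation of automata.

\begin{defi}
A nonempty coloured set $P$ is {\bf self-similar} if $P\leq P\cap N_s$ whenever $N_s$ meets $P$. Fix such a $P$. For a coloured set $F$ we put $F^0:=F$,
$$F^{\alpha+1}:=\{x\in F^\alpha\mid\forall n\ \forall\eps\in\{+,-\}\ \ P^\eps\leq F^\alpha\cap N_{x|n}\},$$
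and we take intersections at limit ordinals. We say that $F$ is {\bf $P$-scattered} if it is a countable union of closed sets each reducible to $P^+$ or to $P^-$. In this case the two {\bf ranks} of $F$ are
$$r^\eps(F):=\min\{\alpha\mid P^\eps\not\leq F^\alpha\}.$$
\end{defi}

The sets $F^\alpha$ are closed, and $(F\cap N_s)^\alpha=F^\alpha\cap N_s$. By Theorem \ref{wadge}.(b), $P\not\leq P^-$. Every block $K_e$ is self-similar: if $N_s$ meets $K_e$, extend $s$ to some $z\in M_e$ and use the map $x\mapsto zx$.

\begin{lem}\label{basic}
Let $P$ be self-similar.\smallskip

(a) If $P\leq F$ and $F$ is a countable union of closed sets, then $P$ is reducible to one of them.\smallskip

(b) If $F$ is $P$-scattered and $F^\alpha\neq\emptyset$, then $F^{\alpha+1}\neq F^\alpha$. So the ranks are well defined.\smallskip

(c) If $F$ is $P$-scattered and $x\in F$, then $x\in F^\alpha$ if and only if $r^\eps(F\cap N_{x|n})\geq\alpha$ for all $n$ and $\eps$. Consequently $r^\eps(F)\leq r^{-\eps}(F)+1$.
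\end{lem}

\proo (a) By Baire's theorem, the preimage of one of the closed sets contains a nonempty set $P\cap N_s$.

(b) By Baire's theorem, some nonempty $F^\alpha\cap N_s$ is reducible to some $P^\eps$. Then $P^{-\eps}$ is not reducible to it, so it misses $F^{\alpha+1}$.

(c) The condition says that $P^\eps\leq F^\beta\cap N_{x|n}$ for all $\beta<\alpha$, $n$ and $\eps$. As $F^\beta$ is closed, this means that $x\in F^{\beta+1}$ for all $\beta<\alpha$. For the last assertion, note that $F^{\beta+1}=\emptyset$ when $\beta=r^{-\eps}(F)$.\ep

\begin{prop}\label{compare}
Let $P$ be self-similar and $F,G$ be $P$-scattered.\smallskip

(a) If $F\leq G$, then $F^\alpha\leq G^\alpha$ for all $\alpha$, and so $r^\eps(F)\leq r^\eps(G)$ for both $\eps$.\smallskip

(b) If $r^\eps(F)\leq r^\eps(G)$ for both $\eps$ and the four ranks are not all equal, then $F\leq G$.\smallskip

(c) If the four ranks are equal to $\alpha$, then $F\leq G$ if and only if $F^\alpha\leq G^\alpha$.
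\end{prop}

\proo (a) By induction on $\alpha$, a reduction maps $F^\alpha$ into $G^\alpha$.

(b) Otherwise $G^-\leq F$, and (a) gives $r^+(F)\leq r^+(G)\leq r^-(F)\leq r^-(G)\leq r^+(F)$.

(c) Let $f$ reduce $F^\alpha$ to $G^\alpha$. Suppose that $N_s$ misses $F^\alpha$, and that $t=\lambda$ or $N_t$ meets $G^\alpha$. By Lemma \ref{basic}.(c), both ranks of $G\cap N_t$ are $\alpha$, and $F\cap N_s$ is partitioned into clopen sets each having a rank less than $\alpha$. By (b),
$$F\cap N_s\leq G\cap N_t.$$
If $F^\alpha=\emptyset$, we conclude by taking $s=t=\lambda$. Otherwise, consider the minimal words $s$ such that $N_s$ misses $F^\alpha$. For each of them choose $x_s\in F^\alpha$ extending $s$ minus its last letter, and extend $f$ to $F\cap N_s$ by a reduction into $G\cap N_t$, where $t$ is the prefix of $f(x_s)$ of length $|s|$. If a point of $N_s$ agrees with $x\in F^\alpha$ on $n$ letters, then so does $x_s$, and $|s|>n$. Hence the extended map is continuous.\ep

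\section{Exponentiation and logarithms}

By a {\bf graph} we mean a finite directed graph with a root and with priorities on the vertices. We identify it with the coloured set of its infinite paths from the root, a path being accepted if the largest priority seen infinitely often is even. A graph is thus a system without stack. The two {\bf chains} of height $n$ have vertices $n,\ldots,0$, root $n$, and an edge from $p$ to $q$ whenever $p\geq q$. The priority of $p$ is $p$ in one of them and $p+1$ in the other.

\begin{thm}[Wagner \cite{Wag79}, see also \cite{DR06}]\label{wagner}
There is a computable family of graphs $(R_\xi)_{\xi<\om^\om}$, with a loop at every vertex, such that $R_\xi^\pm<R_\eta^\pm$ for $\xi<\eta$, and such that the $R_\xi^\eps$ represent, without repetition, the non self-dual degrees of regular $\om$-languages. The pair $(\xi,\eps)$ can be computed from an automaton. For $n<\om$, the $R_n^\pm$ are the chains of height $n$, and every regular $\bD2$ set is reducible to a chain. The graph $R_\om$ is the complete graph on two vertices of priorities $0$ and $1$, which is $\bS2$-complete.
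\end{thm}

The loops are present in the standard representatives. These are built from complete graphs by the sum operation, which links each vertex of one graph to the roots of a second graph and of its dual.

\begin{defi}
We write $F\leq_1R$ if there is a colour-preserving map from $F$ to $R$ under which preimages of open sets are $\bS2$. We call $R$ a {\bf logarithm} of $K$ if, for every coloured set $F$, we have $F\leq K\Leftrightarrow F\leq_1R$.
\end{defi}

For the implication from left to right it suffices to check that $K\leq_1R$. For the converse, we will use the fact that a map witnessing $F\leq_1R$ is a pointwise limit of continuous maps from $F$ to $R$ \cite[24.10]{Kec95}.

\begin{lem}\label{iso}
If $K,K'$ are self-similar and have logarithms $R,R'$, then $K\leq K'\Leftrightarrow R\leq R'$. In particular $R\not\leq R^-$.
\end{lem}

\proo If $R\leq R'$, then $K\leq_1R'$, so $K\leq K'$. Otherwise $R'^-\leq R$, and in the same way $K'^-\leq K$. As $K'^-\not\leq K'$, we get $K\not\leq K'$.\ep

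The next construction is Duparc's exponentiation \cite{Dup01}, with the pop rules as erasers. Let $R$ be a graph with a loop at every vertex. Take its vertices, with their priorities, as states and as stack letters. For each edge from $p$ to $q$, take a rule from $p$ to $q$ pushing $p$ and a rule from $q$ to $p$ popping $p$. Let $\exp(R)$ be the set of infinite runs from the root with empty stack. At any time, the stack and the state spell a finite path of $R$.

\begin{lem}[see \cite{Dup01}]\label{exp}
The set $\exp(R)$ is self-similar, and $R$ is a logarithm of it.
\end{lem}

\proo One can always return to the initial configuration, which gives self-similarity. The states at two consecutive steps are equal or joined by an edge, so the states at the steps form a path of $R$. As ``$n$ is a step'' is a closed condition, this shows that $\exp(R)\leq_1R$.

Now let $g=\lim g_n$ witness $F\leq_1R$, with $g_n$ continuous, and let $x\in F$. We build a run whose configuration after stage $n$ spells the first $n$ edges of $g_n(x)$. At each stage we pop down to the common prefix of the old and the new path, and push the rest. This run depends continuously on $x$. The states at its steps are the vertices of $g(x)$, each repeated finitely many times, so it has the colour of $x$.\ep

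We come to the main result of this section.

\begin{prop}\label{log}
Every block of a system has a logarithm which is a regular $\om$-language, and an automaton for it can be computed.
\end{prop}

\proo We define a finite directed multigraph whose vertices are the idempotent types. An edge from $f$ to $e$ is a triple $a=(f,h,e)$, where $h$ is a type, such that
$$yz_1z_2\in\Pref(M_f)\quad\mbox{for some }y\in M_h\mbox{ and }z_1,z_2\in M_e.$$
This says that $M_hM_eM_e\Delta^{<\om}$ meets $M_f$, which is decidable by Lemma \ref{types}.(a). The priority of $a$ is $\max(\pi(f),\pi(h),\pi(e))$. We fix witnesses for $a$ and put $v_a:=yz_1$. By Lemma \ref{types}.(c),
\begin{equation}\label{incl}
v_a\Pref(M_e)\subseteq\Pref(M_f).
\end{equation}
Let $\Lambda_f$ be the set of infinite sequences of edges forming a path from $f$, coloured by the parity condition. Every vertex $e$ has the loop $(e,e,e)$. Reading illegal letters as this loop, we get a finite automaton whose language is equivalent to $\Lambda_f$. It remains to prove that $\Lambda_f$ is a logarithm of $K_f$.

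\head{Claim 1.} {\it $K_f\leq_1\Lambda_f$.}\medskip

Call $(y,z_1,z_2)$ a splitting of $x\in K_f$ if $y\neq\lambda$, the runs $z_1,z_2$ have the same idempotent type $e$, and $x=yz_1x'$ with $z_2\subseteq x'\in K_e$. For a fixed triple this is a closed condition on $x$. Splittings exist by Lemma \ref{types}.(b). Take the first one in a fixed enumeration of the triples, output the edge $(f,h,e)$, where $h$ is the type of $y$, and repeat with $x'\in K_e$.

This produces a path, and a factorization $x=y^0z^0_1y^1z^1_1\ldots$ into ascending runs. For $i\geq1$, the edge of index $i$ has priority $\max(\pi(z_1^{i-1}),\pi(y^i),\pi(z_1^i))$, so the path has the colour of $x$. Prescribing the first $k$ chosen triples defines a finite Boolean combination of closed sets. Hence preimages of open sets are $\bS2$.\ec

\noindent{\bf Claim 2.} {\it If $F\leq_1\Lambda_f$, then $F\leq K_f$.}\medskip

Let $a_0\ldots a_{n-1}$ be a path through the vertices $f=f_0,\ldots,f_n$. A realization of it is a word with a given factorization
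$$z_0v_{a_0}z_1v_{a_1}\ldots z_{n-1}v_{a_{n-1}},\qquad z_i\in M_{f_i}.$$
By (\ref{incl}) and downward induction on $i$, the suffix starting with $z_i$ is in $\Pref(M_{f_i})$.

Let $g=\lim g_n$ witness $F\leq_1\Lambda_f$, with $g_n$ continuous, and let $x\in F$. We build realizations $s_0\subseteq s_1\subseteq\ldots$ of the paths $g_n(x)|n$, making all choices by a fixed rule. Given $s_n$, let $i$ be the length of the longest common prefix of $g_n(x)|n$ and $g_{n+1}(x)|(n+1)$. Keep the first $2i$ factors of $s_n$. The rest of $s_n$, possibly empty, is in $\Pref(M_{f_i})$. Extend it to a word of $M_{f_i}$, which becomes the new $z_i$. Then append the factors needed to realize $g_{n+1}(x)|(n+1)$.

The limit of the $s_n$ is in $K_f$ and depends continuously on $x$. Each factor is eventually constant, so the limit is $z_0v_{a_0}z_1v_{a_1}\ldots$, where $g(x)=a_0a_1\ldots$ As $\pi(z_iv_{a_i})$ is the priority of $a_i$, the limit has the colour of $x$.\ep

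We put $P_\xi:=\exp(R_\xi)$ for $\xi<\om^\om$. The results of this section combine as follows.

\begin{cor}\label{primes}
We have $P_\xi^\pm<P_\eta^\pm$ for $\xi<\eta$. Every block of a system is equivalent to exactly one $P^\eps_\xi$, and $(\xi,\eps)$ can be computed.
\end{cor}

\noindent{\bf Remark.} The sets $P_0^\pm$ are monochrome. The preimages of open sets, and of $\bS2$ sets, by the maps allowed in $\leq_1$ are exactly the $\bS2$ sets and the $\bS3$ sets respectively (use characteristic functions of sequences of closed sets). So one of $P_1^\pm$ is $\bS2$-complete, and $P_\om$ is $\bS3$-complete.

\section{Computing the Wadge degree}

We now compute the ranks and the derivatives of $[c]$. Ordinals below $\om^\om$ are given in Cantor normal form. The first lemma is related to the computation of the order types of ordinal grammars in \cite{GI18}.

\begin{lem}\label{solve}
Consider finitely many inequalities $X\geq Y_1+\cdots+Y_k$, where $X$ is an ordinal unknown and each $Y_i$ is an unknown, $0$ or $1$. If there is a solution, then there is a least one, its values are below $\om^\om$, and it can be computed.
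\end{lem}

\proo The pointwise minimum $a$ of all solutions is a solution. Using auxiliary unknowns, we may assume that the inequalities have the forms $X\geq1$ and $X\geq Y+Z$. Let $v>0$ be a value of $a$. Let $v'$ be the largest ordinal $\leq v$ among $1$ and the $b+b'$ and $b\cdot\om$, where $b,b'<v$ are values of $a$.

We check that replacing the value $v$ with $v'$ gives a solution. Only the inequalities $X\geq Y+Z$ with $a(X)=v$ need attention. If $a(Y),a(Z)<v$, their sum is at most $v'$. If $a(Y)=v$, then $a(Z)=0$. If $a(Y)=b<v=a(Z)$, then $b+v=v$, so $b\cdot\om\leq v$, hence $b\cdot\om\leq v'$ and $b+v'=v'$.

By minimality $v=v'$. So, if there are $n$ unknowns, all values of $a$ lie in the finite set obtained from $\{0,1\}$ by $n$ rounds of the operations $b+b'$ and $b\cdot\om$. We find $a$ by exhaustive search.\ep

\noindent{\bf Notation.} In a {\bf weighted system} each rule has weight $0$ or $1$, the pop rules have weight $0$, and priorities are ignored. A {\bf ranking} on a set $C$ of configurations is an ordinal-valued map $g$ such that $g(c)\geq g(c')+k$ whenever a rule of weight $k$ leads from $c\in C$ to $c'\in C$. If there is a ranking, there is a least one.

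Assume that there is a ranking on the set of all configurations. For a state $t$, put $C_t:=\{c\mid c\to^*(t,\lambda)\}$. Let $d(s,u,t)$ be the value at $(s,u)$ of the least ranking on $C_t$, or $-\infty$ if $(s,u)\notin C_t$. A sum with a term $-\infty$ is $-\infty$, and so is an empty maximum.

\begin{lem}\label{summary}
The function $d$ is computable, its values are below $\om^\om$, and
\begin{equation}\label{prod}
d(s,uv,t)=\max_r\ \big(d(r,v,t)+d(s,u,r)\big).
\end{equation}
\end{lem}

\proo Suppose that $(r,v)\in C_t$. If $(s,u)\in C_r$, then $(s,uv)\to^*(r,v)$, so $d(s,uv,t)=d(r,v,t)+g(s,u)$ for a unique ordinal $g(s,u)$. By left cancellation, $g$ is a ranking on $C_r$. This proves $\geq$ in (\ref{prod}).

Take an ordinal unknown $X(s,t)$ for each $(s,\lambda)\in C_t$, and put $X(s,t):=-\infty$ for the other pairs. Consider the inequalities
$$X(s,t)\geq X(s',t)+k$$
for each internal rule from $s$ to $s'$ of weight $k$, and
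$$X(s,t)\geq X(r',t)+X(s',r)+k$$
for each rule from $s$ to $s'$ of weight $k$ pushing a letter and each rule from $r$ to $r'$ popping the same letter. By the first paragraph, $d(\cdot,\lambda,\cdot)$ is a solution.

Given any solution $X$, put $g(s,\lambda,t):=X(s,t)$ and
$$g(s,\gamma u,t):=\max\{g(r',u,t)+X(s,r)\mid\mbox{some rule from $r$ to $r'$ pops }\gamma\}.$$
Then $g(s,u,t)\neq-\infty$ exactly when $(s,u)\in C_t$. We check that $g(\cdot,\cdot,t)$ is a ranking on $C_t$. For a pop rule, take $r=s$ in the definition. For an internal rule from $s$ to $s'$, apply the first inequality to the last term of a sum giving $g(s',u,t)$. For a rule from $s$ to $s'$ pushing $\gamma$, apply the second inequality to the last two terms of a sum giving $g(s',\gamma u,t)$.

Thus $d\leq g$. So $d(\cdot,\lambda,\cdot)$ is the least solution, which Lemma \ref{solve} computes. For this solution the first paragraph gives $g\leq d$, so $g=d$. Finally, cutting a sum giving $g(s,uv,t)$ just after the pops of the letters of $u$ proves $\leq$ in (\ref{prod}).\ep

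\noindent{\bf Notation.} Let $\A$ be a system, and let $P=P_\xi$ be such that every block of $\A$ is reducible to $P^+$ or to $P^-$. By Lemma \ref{types}.(b), every $[c]$ is $P$-scattered. We write $r^\eps(c)$ for $r^\eps([c])$. If $z$ leads from $c$ to $c'$, then $[c]\cap N_z=z[c']$ is a copy of $[c']$, so $r^\eps(c)\geq r^\eps(c')$.

We define a weighted system $\B$. Its states are $\bot$ and the $p^\eps$, for $p\in Q$ and $\eps\in\{+,-\}$. Its stack letters are those of $\A$ and the idempotent types. Its rules are the following.
\begin{enumerate}
\item[(i)] For each sign, a copy of each rule of $\A$, keeping the sign.
\item[(ii)] If $P^\eps\leq K_e$, a rule from $p_e^\eps$ to $p_e^{-\eps}$ pushing $e$.
\item[(iii)] If $(q,q')\in T_e$, a rule from $q^\eps$ to $q'^\eps$ popping $e$, for each sign.
\item[(iv)] An internal rule from each state to $\bot$, and rules from $\bot$ to $\bot$ popping each letter.
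\end{enumerate}
The rules (ii) have weight $1$ and the others have weight $0$. By Corollary \ref{primes}, $\B$ can be computed. The letter $e$ stands for the unknown word left on the stack by a stay in the block $K_e$.

\begin{prop}\label{ranks}
There is a ranking on the configurations of $\B$, and the least one $\rho$ satisfies $\rho(p^\eps,w)=r^\eps(p,w)$ for all $w\in\Gamma^{<\om}$.
\end{prop}

\proo An instance of a stack word $W$ of $\B$ is obtained by replacing each occurrence of a letter $e$ with some $u\in\Gamma^{<\om}$ such that $T(u)=T_e$. Put $g(\bot,W):=0$ and
$$g(p^\eps,W):=\min\{r^\eps(p,w)\mid w\mbox{ is an instance of }W\}.$$

\noindent{\bf Claim 1.} {\it The map $g$ is a ranking.}\medskip

A rule (i) or (iii) can be simulated by a run of $\A$ from any instance, and the rules (iv) are clear. Consider a rule (ii) from $(p^\eps,W)$ to $(p^{-\eps},eW)$, where $p=p_e$. Let $\beta:=g(p^{-\eps},eW)$, let $w$ be an instance of $W$, and let $F:=[p,w]$. Each $z\in M_e$ turns $w$ into an instance of $eW$, so $r^{-\eps}(F\cap N_z)\geq\beta$.

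We show that $K_e\subseteq F^\alpha$ by induction on $\alpha\leq\beta$. Only the successor case needs a proof. Assume that $K_e\subseteq F^\alpha$ with $\alpha<\beta$. A prefix of a point of $K_e$ extends to some $z\in M_e$. Then $P^{-\eps}\leq F^\alpha\cap N_z$ because $\alpha<\beta$, and $P^\eps\leq zK_e\subseteq F^\alpha\cap N_z$. So $K_e\subseteq F^{\alpha+1}$.

Thus $P^\eps\leq K_e\subseteq F^\beta$, that is, $r^\eps(p,w)\geq\beta+1$.\ec

So $\rho$ exists, and $\rho(p^\eps,w)\leq r^\eps(p,w)$. By (iv), $\rho(s,W)=d(s,W,\bot)$. The next claim gives the reverse inequality.

\head{Claim 2.} {\it If $P^\eps\leq[p,w]^\beta$, then $\rho(p^\eps,w)>\beta$.}\medskip

We argue by induction on $\beta$, for all $p,w,\eps$. Let $x\in[p,w]^\beta$. Write $x=yz_1z_2\ldots$ with $z_i\in M_e$, as in Lemma \ref{types}.(b), and put $q:=p_e$. Let $u_i$ be the word pushed by $z_i$, and let $(q,v_i)$ be the configuration after $yz_1\ldots z_i$, so that $v_i=u_i\ldots u_1v_0$. By Lemma \ref{basic}.(c) and the induction hypothesis, $\rho(q^{-\eps},v_i)\geq\beta$ for all $i$. We show that
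\begin{equation}\label{marker}
\rho(q^{-\eps},ev_i)\geq\beta\quad\mbox{for some }i.
\end{equation}

Let $n:=|Q|$. By (\ref{prod}), there are states $s_0,\ldots,s_n$ of $\B$, with $s_n=q^{-\eps}$, such that
$$\rho(s_0,v_0)+d(s_1,u_1,s_0)+\cdots+d(s_n,u_n,s_{n-1})\geq\beta.$$
Either some $s_i$ is $\bot$, or there are $i<j$ such that $s_i$ and $s_j$ are signed copies of the same $t\in Q$. In the second case, $\B$ has a run from $(s_j,u_j\ldots u_{i+1})$ to $(s_i,\lambda)$, which must avoid $\bot$. In this run, replace each push of a type $f$ with a run of $M_f$, and the matching rule (iii) with a run of $\A$ popping the word so pushed. This shows that $(t,t)\in T(u_j\ldots u_{i+1})=T_e$.

In both cases $\B$ has a rule from $s_i$ to $s_i$ popping $e$, so $\rho(s_i,ev_i)\geq\rho(s_i,v_i)$. By (\ref{prod}) again, $\rho(q^{-\eps},u_n\ldots u_{i+1}ev_i)\geq\beta$. The copy of $z_{i+1}\ldots z_n$ leads from $(q^{-\eps},ev_i)$ to this configuration, which proves (\ref{marker}).

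Therefore $[p,w]^\beta$ is covered by countably many closed sets $y'K_e$, where $y'$ leads from $(p,w)$ to some $(p_e,v)$ with $\rho(p_e^{-\eps},ev)\geq\beta$. By Lemma \ref{basic}.(a), $P^\eps\leq K_e$ for one of them. So the corresponding rule (ii) exists, and $\rho(p^\eps,w)\geq\rho(p_e^\eps,v)\geq\beta+1$.\ep

\begin{cor}\label{deriv}
The ranks $r^\pm(c)$ are computable ordinals below $\om^\om$. Given $\alpha<\om^\om$, one can decide whether $[c]^\alpha$ is empty and, if it is not, compute a system and a configuration $c'$ with $[c']\equiv[c]^\alpha$.
\end{cor}

\proo The first assertion follows from Lemma \ref{summary} and Proposition \ref{ranks}. Write $\alpha=\om^{n_1}+\cdots+\om^{n_k}$ with $n_1\geq\ldots\geq n_k$, and let $0=\alpha_0<\cdots<\alpha_k=\alpha$ be the partial sums. Let $\lfloor\beta\rfloor$ be the largest $\alpha_i\leq\beta$. Then
$$\lfloor\beta+\delta\rfloor=\big\lfloor\lfloor\beta\rfloor+\delta\big\rfloor.$$
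This is clear if $\beta\geq\alpha$. Otherwise $\beta=\alpha_i+\eta$ with $\eta<\om^{n_{i+1}}$. If $\delta<\om^{n_{i+1}}$, both sides are $\alpha_i$, and if not, $\eta+\delta=\delta$.

The vector $\varphi(w):=(\lfloor\rho(s,w)\rfloor)_s$ takes finitely many values. By (\ref{prod}) and the identity above, $\varphi(\gamma w)$ can be computed from $\gamma$ and $\varphi(w)$. So we can make $\A$ keep $\varphi(w)$ in its state, saving the old vector at each push and restoring it at the matching pop. We then delete the states $(p,\varphi)$ in which the entry of $p^+$ or of $p^-$ is less than $\alpha$. By Lemma \ref{basic}.(c), the remaining infinite runs form a copy of $[c]^\alpha$. By Lemma \ref{types}.(b), a system has an infinite run from a given configuration exactly when the state of some idempotent type is reachable, which is decidable.\ep

Let $F=[c]$ be nonempty. Delete the states that are not reachable from $c$. Then every block has a copy inside $F$. By Lemmas \ref{types}.(b) and \ref{basic}.(a), every $P_\xi^\eps$ reducible to $F$ is reducible to a block. So there is a largest $\xi$ such that $P_\xi^+$ or $P_\xi^-$ is reducible to $F$, namely the largest index of a block in Corollary \ref{primes}. We call it the {\bf level} of $F$. Corollary \ref{deriv} applies with $P=P_\xi$.

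\begin{defi}
The {\bf signature} of $F$ is the following sequence. Its first term is $(\xi,r^+,r^-)$, where $\xi$ is the level of $F$ and $r^\pm$ are its ranks with respect to $P_\xi$. If $r^+=r^-=\alpha$ and $F^\alpha\neq\emptyset$, it continues with the signature of $F^\alpha$. Otherwise it stops.
\end{defi}

\noindent{\bf Proof of Theorem \ref{main}.(a).} When the signature continues, neither $P_\xi^+$ nor $P_\xi^-$ is reducible to $F^\alpha$, so the level decreases. Hence the signature is finite. It is computable by Corollaries \ref{primes} and \ref{deriv}.

Let the signatures of $F$ and $G$ start with $(\xi,r^+,r^-)$ and $(\eta,s^+,s^-)$. Proposition \ref{compare}, applied with $P=P_{\max(\xi,\eta)}$, gives the following rules.
\begin{itemize}
\item If $\xi\neq\eta$, then $F\leq G$ if and only if $\xi<\eta$. Indeed, the set of smaller level has ranks $(0,0)$ and the other does not.
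\item If $\xi=\eta$ and the four ranks are not all equal, then $F\leq G$ if and only if $r^+\leq s^+$ and $r^-\leq s^-$.
\item Otherwise, delete the two first terms and compare what remains, the empty sequence standing for the empty coloured set.
\end{itemize}
Together with Theorem \ref{lms}, this is the required algorithm.\ep

These rules also show that $F\equiv G$ exactly when the signatures are equal.

\section{The list of the degrees}

We call a nonempty $[c]$ {\bf small} if its level is $0$ and its ranks are finite, and {\bf large} otherwise.

With respect to $P_0$, the $k$-th derivative of a chain consists of the paths staying in the vertices $\geq k$. So the two chains of height $n$ have the signatures $(0,n+1,n)$ and $(0,n,n+1)$, and their disjoint union has the signature $(0,n+1,n+1)$. Every small set is equivalent to one of these, which we call the {\bf standard} small sets. Disjoint unions are presented as systems by adding a new initial state.

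\begin{lem}\label{absorb}
Let $H$ be a copy of a large set, closed in a coloured set $F$. If every point of $F\setminus H$ has a monochrome neighbourhood in $F$, then $F\equiv H$.
\end{lem}

\proo Let $\xi$ be the level of $H$. The set $F$ is the union of $H$ and countably many monochrome clopen sets, so it is $P_\xi$-scattered. If $\xi\geq1$, then Lemma \ref{basic}.(a) shows that $P_\xi^\eps\leq F\cap N_s$ if and only if $P_\xi^\eps\leq H\cap N_s$. So $F^\alpha=H^\alpha$ for $\alpha\geq1$. If $\xi=0$, then $F^1\subseteq H\subseteq F$, so $F^\alpha=H^\alpha$ for $\alpha\geq\om$, and the ranks of $H$ are infinite. In both cases $F$ and $H$ have the same ranks, and Proposition \ref{compare} gives the result.\ep

\begin{thm}\label{list}
The signatures of the nonempty sets $[c]$ are exactly the sequences
$$(\xi_1,\alpha_1,\alpha_1),\ \ldots,\ (\xi_{k-1},\alpha_{k-1},\alpha_{k-1}),\ (\xi_k,r^+,r^-),$$
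where $k\geq1$, $\om^\om>\xi_1>\cdots>\xi_k$, $0<\alpha_i<\om^\om$, and $(r^+,r^-)$ is $(\beta+1,\beta)$, $(\beta,\beta+1)$ or $(\beta+1,\beta+1)$ for some $\beta<\om^\om$. A system with a given signature can be computed.
\end{thm}

\proo In each term of a signature the ranks are not both $0$, and they differ by at most one. If both equal a limit ordinal $\alpha$, then $F^\alpha\neq\emptyset$ by compactness, so the term is not the last. Thus every signature has the stated form.

For the converse we store an ordinal on the stack, an idea which goes back to the multiplication by $\om$ in \cite{Dup03}. Fix $\xi<\om^\om$, $l\in\om$ and a colour. We define a system $\mathcal T$. It contains disjoint copies of the systems of $\exp(R_\xi^+)$ and $\exp(R_\xi^-)$. It has new stack letters $\$,0,\ldots,l$, and new states $m,m_0,\ldots,m_{l-1}$, all with the same priority, whose parity gives the chosen colour. The new moves are the following.
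\begin{itemize}
\item In $m$: loop by an internal rule; or pop $j+1$ and go to $m_j$; or replace a top letter $0$ with $\$$, by two rules, and go to the root of $R^+_\xi$ or of $R_\xi^-$.
\item In $m_j$: push $j$ and stay in $m_j$; or go to $m$ by an internal rule.
\item In either root: pop $\$$ and go to $m$.
\end{itemize}
For words over $\{0,\ldots,l\}$, put $\|\lambda\|:=0$ and $\|jw\|:=\|w\|+\om^j$. Let $F_w:=[m,w]$, and let $G_{w,\eps}$ be the set of infinite runs from the root of $R_\xi^\eps$ with stack $\$w$. Derivatives are taken with respect to $P_\xi$.

\head{Claim.} {\it Let $\beta=\|w\|$. Then $F_w^\beta\neq\emptyset$. If $\xi\geq1$, then $F_w^\beta$ is monochrome, both ranks of $F_w$ are $\beta$, $r^\eps(G_{w,\eps})=\beta+1$ and $r^{-\eps}(G_{w,\eps})=\beta$.}\medskip

We use Lemma \ref{basic}.(c) throughout. Assume first that the assertions about $F_w^\beta$ hold. Then both ranks of $F_w$ are at least $\beta$, with equality if $\xi\geq1$. The set $G_{w,\eps}$ consists of a closed copy of $P_\xi^\eps$ and of clopen copies of $F_w$, and every neighbourhood of a point of the former contains one of the latter. So $G_{w,\eps}^\beta$ consists of the copy of $P_\xi^\eps$ and of countably many copies of $F_w^\beta$. If $\xi\geq1$, then $P_\xi^{-\eps}$ is not reducible to it, by Lemma \ref{basic}.(a). This gives the ranks of $G_{w,\eps}$.

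We now prove the assertions about $F_w^\beta$ by induction on $\beta$. The set $F_\lambda$ is a point. Let $w=0v$. Then $F_w$ consists of the run staying in $m$, and of clopen copies of $G_{v,+}$ and $G_{v,-}$, both accumulating at this run. So this run is in $F_w^\beta$, and is its only point if $\xi\geq1$. Let $w=(j+1)v$, and let $Z$ be the monochrome closed set of the runs which never leave $m$, or leave it once and stay in $m_j$. The rest of $F_w$ consists of clopen copies of the sets $F_{j^nv}$. Every neighbourhood of a point of $Z$ contains such copies with $n$ arbitrarily large, and $\|j^nv\|$ increases strictly to $\beta$. So $Z\subseteq F_w^\beta$, with equality if $\xi\geq1$.\ec

Every $\beta<\om^\om$ is some $\|w\|$, for $l$ large enough. We first realize the signatures with one term. For $\xi\geq1$, the sets $G_{w,\pm}$ and their disjoint union give the three cases. For $\xi=0$ and $\beta$ finite we use the standard small sets. For $\xi=0$ and $\beta$ infinite, pick a point of $F_w^\beta\setminus F_w^{\beta+1}$. It has a prefix $z$ such that $F_w^\beta\cap N_z$ is monochrome. The configuration reached by $z$ has ranks $(\beta+1,\beta)$ or $(\beta,\beta+1)$, and such a configuration can be found by search. Adding $1$ to the priorities gives the other pair, and the disjoint union gives the third.

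Now let $H=[c]$ have been constructed, let $\xi$ be greater than its level, and let $\alpha=\|w\|>0$. Add to the system of $H$ two disjoint copies of $\mathcal T$, one for each colour. Allow each old state $q$ to push $w$ and enter the state $m$ of the copy whose colour is given by $\Omega(q)$. Let $F$ be the new set of runs from $c$. It consists of $H$ and of clopen copies of the sets $F_w$, which accumulate at every point of $H$. So $F^\alpha$ consists of $H$ and of monochrome relatively clopen pieces.

We have $F^\alpha\equiv H$. If $H$ is large, this is Lemma \ref{absorb}. If $H$ is a standard small set, map a piece branching off at a vertex $q$ to the path which loops at $q$ from then on. A piece branching off at the initial state of a disjoint union is sent to any path of its colour. Hence both ranks of $F$ are $\alpha$. As $F$ is $P_\xi$-scattered, its level is $\xi$, and its signature is $(\xi,\alpha,\alpha)$ followed by that of $H$. We conclude by induction on $k$.\ep

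\section{$\om$-powers in every degree}

In \cite{FL20}, a language $\mu$ of words containing a coding error is added to the dictionary, so as to control the $\om$-power outside the correct codes. We use a variant of this idea, arranged so that the first error already decides membership.

\head{Notation.} Let $\A$ be a system and $\Sigma:=\Delta\cup\{\#\}$. The {\bf code} of a word $z=\delta_0\delta_1\ldots$ over $\Delta$ is $\widehat z:=\delta_0\#\delta_1\#\ldots$ Let $S\subseteq Q$, and assume that $S=Q$ or that all rules are internal. Let $\mu$ be the set of the words $\widehat zabv$, with $a,b\in\Sigma$ and $v\in\Sigma^{<\om}$, such that
\begin{itemize}
\item $z$ is empty, or is a finite run (from any configuration) ending in $S$;
\item $\widehat zab$ is not the code of a run.
\end{itemize}
A finite word over $\Delta$ is a run from some configuration exactly when consecutive states agree and matching pushes and pops carry the same letter. So $\mu$ is visibly pushdown, $\#$ being internal. It is regular if all rules are internal.

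\begin{lem}\label{power}
Let $M$ be a set of ascending runs ending in $S$, and $L:=\mu\cup\{\widehat z\mid z\in M\}$. Then
$$L^\infty=\mu\Sigma^\om\cup\{\widehat x\mid x\in M^\infty\mbox{ and }x\mbox{ is a run}\}.$$
\end{lem}

\proo Of two consecutive suffixes of an $\om$-word, at least one does not start with a word $\delta\#$, $\delta\in\Delta$, and so has a prefix in $\mu$. As $\mu$ is closed under extension, $\mu\Sigma^\om\subseteq\mu^\infty$. This proves $\supseteq$.

Conversely, let $w_0w_1\ldots$, with $w_i\in L$, be outside the second set. Let $i$ be least such that $w_i\in\mu$ or $w_0\ldots w_i$ is not the code of a run. If $i=0$, then $w_0\in\mu$. Otherwise $w_0\ldots w_{i-1}$ is the code of a run ending in $S$, and the first error in $w_0\ldots w_i$ occurs in $w_i$. If $S=Q$, this gives $w_0\ldots w_i\in\mu$. If all rules are internal, this error is either at the very beginning of $w_i$, or is the first error of the word $w_i\in\mu$. In both cases it follows a state of $S$, and again $w_0\ldots w_i\in\mu$.\ep

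\begin{prop}\label{realize}
For every nonempty $F=[c]$, one can compute a visibly pushdown language $L$ with $L^\infty\equiv F$. If all rules of the system are internal, then $L$ can be taken regular.
\end{prop}

\proo We may replace $F$ with any equivalent set. The case distinctions below are effective, by the algorithm of Section 5.

\head{Case 1.} $F$ is small.\medskip

If no point is accepted, take $L=\emptyset$. Otherwise let $\A$ be the chain, or the pair of chains, of the corresponding standard small set, with no added initial state. Let $S$ be the set of vertices of even priority, let $M$ be the set of nonempty finite runs ending in $S$, and let $L$ be as in Lemma \ref{power}. The code of an infinite run is in $L^\infty$ exactly when the run is accepting. A word whose longest correct prefix is $\widehat z$, with $z\neq\lambda$, has the colour of the run which follows $z$ and then loops. The remaining words form an accepted clopen set. So $L^\infty$ is equivalent to the disjoint union of an accepted point and of the sets of paths from the various vertices. This union is equivalent to $F$.

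\head{Case 2.} $F$ is large.\medskip

We may assume that $c=(q_0,\lambda)$ and that no rule has target $q_0$. If the stack is used, we also assume that the only rule with source $q_0$ pushes a letter which no rule pops. Then every run starting in the state $q_0$ is a run from $c$. The states added for this purpose lie on no cycle.

If $\Omega(p)$ is even, let $J_p$ be the set of ascending runs $z$ from $p$ to $p$ with $\pi(z)=\Omega(p)$. Otherwise let $J_p:=\emptyset$. Let $S:=Q$, let $M$ consist of the ascending runs from $q_0$ and of the elements of all the $J_p$, and let $L$ be as in Lemma \ref{power}. By Lemma \ref{types}.(a), $L$ is visibly pushdown, and it is regular if the stack is not used.

Colour $\Sigma^\om$ by $L^\infty$. Let $Y_p$ be the clopen set of the words starting with $\delta\#$ for some rule $\delta$ with source $p$. All words outside the $Y_p$ are accepted. An infinite run from $c$ is in $M^\infty$ exactly when some suffix of it is in some $J_p^\infty$, that is, exactly when it is accepting. So $Y_{q_0}$ consists of a closed copy of $F$ and of an accepted open set. By Lemma \ref{absorb}, $Y_{q_0}\equiv F$.

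It remains to choose the system so that $Y_p\leq F$ for $p\neq q_0$. The accepted part of $Y_p$ is the union of an open set and of the set of codes of the elements of $J_p^\infty$. For $\Omega(p)$ even, $J_p^\infty$ is the set of the runs in $[p,\lambda]$ in which all steps have priority at most $\Omega(p)$ and infinitely many steps are in the state $p$. This set is $\bP3$. By Theorem \ref{wadge}.(a), if $F$ is not $\bS n$, then every $\bP n$ set is reducible to $F$.

\begin{itemize}
\item If $F$ is not $\bS3$, any system will therefore do.

\item If $F$ is $\bS3$ but not $\bS2$, it suffices that every $J_p^\infty$ be $\bP2$. This holds when the stack is not used, since all positions are then steps. It also holds when all steps of all elements of $J_p$ are in the state $p$, since $J_p^\infty$ is then defined by ``every step is in the state $p$''. If $F$ is $\bS3$-complete, we use $\exp(R_\om)$, which has this property. Otherwise the level of $F$ is finite, and we use the system of Theorem \ref{list}, which has it too. Indeed, an ascending run from $p$ to $p$ in that system repeats the loop at $m$, at some $m_j$ or at a vertex of a chain, or else stays in the exponential of a chain.

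\item If $F$ is $\bS2$, it suffices that every $J_p^\infty$ be closed. Indeed, the union of an open set and a closed set has an empty third derivative with respect to $P_0$, so it is reducible to every large set by Proposition \ref{compare}.(b). If $F$ is $\bS2$-complete, we use the graph $R_\om$. Otherwise the level is $0$, and we use the system of Theorem \ref{list}. In both, the sets $J_p^\infty$ are closed.
\end{itemize}

Finally, suppose that the given system has only internal rules. Then $F$ is not $\bD2$, since it is large (Theorem \ref{wagner}). So we can use either the given system or $R_\om$, and $L$ is regular.\ep

\noindent{\bf Proof of Theorem \ref{main}.(c).} Apply Proposition \ref{realize} to the system given by Theorem \ref{lms} or, if $A$ is regular, to a deterministic finite parity automaton accepting $A$.\ep

\noindent{\bf Proof of Theorem \ref{main}.(b).} The $\om$-power of a visibly pushdown language is a visibly pushdown $\om$-language. So, by Theorem \ref{lms} and Proposition \ref{realize}, the degrees of these $\om$-languages correspond exactly to the signatures listed in Theorem \ref{list}. Complementation exchanges the two ranks in each term. Hence a degree is non self-dual exactly when its last pair of ranks is $(\beta+1,\beta)$ or $(\beta,\beta+1)$. To such a degree and its dual we associate the ordinal
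$$(\om^\om)^{\xi_1}\cdot\alpha_1+\cdots+(\om^\om)^{\xi_{k-1}}\cdot\alpha_{k-1}+(\om^\om)^{\xi_k}\cdot(\beta+1).$$
By the comparison rules of Section 5, this map is strictly increasing. Its range is contained in $(\om^\om)^{\om^\om}=\om^{\om^\om}$, and contains every successor ordinal below $\om^{\om^\om}$. So the range has order type $\om^{\om^\om}$.\ep

\noindent{\bf Remark.} As $P_\om$ is $\bS3$-complete, the $\bD3$ sets are those of finite level. They form an initial segment of length $(\om^\om)^\om=\om^{\om^2}$, which is the length found in \cite{Dup03} for deterministic pushdown automata.

\end{document}
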